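# A short proof that the Grothendieck monoid determines the topology of a noetherian scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito proved that the Grothendieck monoid of coherent sheaves on a noetherian scheme determines the underlying topological space. His proof rests on Gabriel's classification of Serre subcategories. We give a one-page proof that uses only basic properties of coherent sheaves. Its one geometric step is to intersect the images of two sheaves in a skyscraper sheaf. Gabriel's classification and the spectral form of Saito's theorem, with its converse, follow from the same step.

## 1. Introduction

Monoids are commutative, exact categories are skeletally small, and subcategories are full and closed under isomorphism.

The *Grothendieck monoid* $\mathsf M(\mathcal E)$ of an exact category $\mathcal E$ is generated by the isomorphism classes $[A]$ of objects. The relations are $[0]=0$ and $[B]=[A]+[C]$ for each conflation $0\to A\to B\to C\to0$. Every element is the class of an object, since $[A]+[C]=[A\oplus C]$. A monoid-valued function on isomorphism classes is *additive* if it respects these relations. Additive functions are therefore the same as homomorphisms out of $\mathsf M(\mathcal E)$.

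The reconstruction theorem of [Sai] is the following.

**Theorem 1 (Saito).** *For noetherian schemes $X$ and $Y$,*
$$X\cong Y\ \Longrightarrow\ \mathsf M(\operatorname{coh}X)\cong\mathsf M(\operatorname{coh}Y)\ \Longrightarrow\ X\text{ and }Y\text{ are homeomorphic}.$$

### Previous proofs

Saito first matches Serre subcategories with prime ideals of the monoid, using a description of equality in $\mathsf M(\mathcal E)$ by filtrations. He then topologizes the set of Serre subcategories, embeds $X$ in it, and identifies the image with the meet-irreducible subcategories. The last step quotes Gabriel's classification of the Serre subcategories of $\operatorname{coh}X$ [Gab, Proposition VI.2.4].

Enomoto and Saito [ES] simplified the first step by using another description of equality. The later steps can be replaced by the argument of Buan, Krause and Solberg [BKS], which uses Hochster duality. The shortest route I know from the literature combines [ES] with Gabriel's theorem in the form used by Rouquier [Rou]: closed subsets correspond to Serre subcategories generated by one object.

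Each route depends on Gabriel's classification, which contains the geometric difficulty. The proofs of that classification known to me are of two kinds.

* Some develop a structure theory of abelian categories, through localization and injectives [Gab] or through the atom spectrum [Kan1, Kan2].
* Others use dévissage. They reduce to integral subschemes, compare sheaves on a dense open subset, extend the comparison, and treat the error terms by induction. See [Rou], and [EGA, §3.1] and [CP, §1] for the method.

### What is new

The contribution is the direct proof in Section 2, which **includes** the geometric input that the earlier reconstructions quote. It uses no Serre subcategories, spectra, quotient categories or injectives, and no criterion for equality in the monoid. It also needs no reduction to reduced or integral schemes, no generic freeness, and no extension of sheaves or maps from open subsets.

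Section 2 alone proves Theorem 1. Section 3 proves Saito's Serre–face–prime correspondence and his refinement of Theorem 1 in terms of spectra. It adds the converse of that refinement and answers two questions in [Sai]. An independent appendix treats his results on curves. Thus all four theorems in the introduction of [Sai] are proved here in their original generality.

Several ingredients are familiar. The preorder $\preccurlyeq$ below is the classical one defining the universal semilattice quotient of a monoid. For order-theoretic methods in monoids of modules, see Brookfield [Bro]. Recovering points as irreducible closed sets is as in [Rou]. Comparing objects through a common nonzero subobject is a basic idea of the atom spectrum [Kan1, Kan2]. The statement of Lemma 2 can also be deduced from Gabriel's theorem, so it is the direct proof that matters here.

## 2. Proof of the reconstruction theorem

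Let $X$ be a noetherian scheme, and let $\operatorname{Cl}(X)$ be its set of closed subsets, ordered by inclusion. We use the following textbook facts (see [Har, II.2–II.5] for those on schemes).

1. Closed subsets satisfy the descending chain condition, and each irreducible one has a unique generic point. Coherent sheaves have closed support and satisfy the ascending chain condition on coherent subsheaves.
2. Quasi-coherence is preserved by kernels, images, finite intersections of subsheaves, and direct images along morphisms of noetherian schemes. Quasi-coherent subsheaves and quotients of coherent sheaves are coherent.
3. A nonzero finitely generated module over a noetherian local ring surjects onto the residue field, by Nakayama's lemma. If it is supported only at the maximal ideal, it has finite length, so it also contains a copy of the residue field.

**Lemma 2.** *Let $F\neq0$ and $G$ be coherent sheaves with $\operatorname{Supp}F\subseteq\operatorname{Supp}G$. Then some nonzero coherent subsheaf of $F$ is isomorphic to a subquotient of $G$ in $\operatorname{coh}X$.*

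*Proof.* Replace $F$ by a nonzero coherent subsheaf of minimal support. Then all nonzero coherent subsheaves of $F$ have the same support. Let $x$ be the generic point of an irreducible component of this support. The $\mathcal O_{X,x}$-module $F_x$ is supported exactly at the maximal ideal, and $G_x\neq0$. Fact 3 gives a nonzero map
$$\varphi\colon G_x\twoheadrightarrow\kappa(x)\hookrightarrow F_x .$$

Let $Q$ be the skyscraper sheaf with $Q(U)=F_x$ if $x\in U$, and $Q(U)=0$ otherwise. It is quasi-coherent, being the direct image of $\widetilde{F_x}$ along $\operatorname{Spec}\mathcal O_{X,x}\to X$. Taking germs at $x$ defines maps
$$F\xrightarrow{\ f\ }Q\xleftarrow{\ g\ }G,\qquad f_x=\mathrm{id},\quad g_x=\varphi .$$

The kernel of $f$ is a coherent subsheaf of $F$ whose support misses $x$, so it is zero. Hence $f(F)\cap g(G)$ is isomorphic to a coherent subsheaf of $F$. It is also a subsheaf of the quotient $g(G)$ of $G$. It is nonzero because its stalk at $x$ is $\operatorname{im}\varphi$. ∎

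Define a preorder on any monoid by
$$a\preccurlyeq b\iff a+c=nb\ \text{ for some element }c\text{ and some integer }n\ge0 .$$
Write $a\approx b$ if $a\preccurlyeq b$ and $b\preccurlyeq a$.

**Proposition 3.** *For coherent sheaves $F$ and $G$, the following are equivalent.*

* (a) $\operatorname{Supp}F\subseteq\operatorname{Supp}G$.
* (b) *$F$ has a finite filtration whose factors are isomorphic to subquotients of $G$.*
* (c) *$[F]\preccurlyeq[G]$ in $\mathsf M(\operatorname{coh}X)$.*

*Proof.* (a)⇒(b). Put $F_0=0$. As long as $F_i\neq F$, Lemma 2 gives a nonzero subsheaf $F_{i+1}/F_i$ of $F/F_i$ isomorphic to a subquotient of $G$. The process stops by the ascending chain condition.

(b)⇒(c). Each of the $n$ factors $H_i$ satisfies $[H_i]+c_i=[G]$ for some $c_i$. Adding these equations gives $[F]+\sum c_i=n[G]$.

(c)⇒(a). Support is an additive function with values in the monoid $(\operatorname{Cl}(X),\cup)$. Apply it to $[F]+c=n[G]$. ∎

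*Proof of Theorem 1.* The first implication is immediate. For the second, note that each closed set $Z$ is the support of a coherent sheaf, namely $\mathcal O_Z$ for the reduced structure. By Proposition 3, support therefore induces an isomorphism of posets
$$\mathsf M(\operatorname{coh}X)/{\approx}\ \xrightarrow{\ \sim\ }\ \operatorname{Cl}(X).$$
So an isomorphism of monoids induces an order isomorphism $\theta\colon\operatorname{Cl}(X)\to\operatorname{Cl}(Y)$.

Any such $\theta$, and its inverse, preserves the empty set and finite unions, and hence irreducibility. The formula $\overline{\{h(x)\}}=\theta(\overline{\{x\}})$ thus defines a bijection $h\colon X\to Y$. For closed $Z$,
$$x\in Z\iff\overline{\{x\}}\subseteq Z\iff h(x)\in\theta(Z).$$
Hence $h(Z)=\theta(Z)$, and $h$ is a homeomorphism. ∎

## 3. Serre subcategories and the spectrum

A subcategory $\mathcal S$ of an exact category $\mathcal E$ is *Serre* if it contains $0$ and, for every conflation $0\to A\to B\to C\to0$, we have $B\in\mathcal S$ exactly when $A,C\in\mathcal S$. The set $\operatorname{Serre}(\mathcal E)$ of these subcategories has the topology with basis $U_A=\{\mathcal S:A\in\mathcal S\}$.

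A *face* of a monoid $M$ is a subset that contains $0$, and contains $a+b$ exactly when it contains both $a$ and $b$. A *prime ideal* is the complement of a face. The set $\operatorname{MSpec}M$ of prime ideals has the topology with basis $D(a)=\{\mathfrak p:a\notin\mathfrak p\}$. Both topologies are those of [Sai].

Let $\mathbb B=\{0,\infty\}$ be the monoid with identity $0$ and $\infty+\infty=\infty$. We use the standard description of prime ideals by homomorphisms to $\mathbb B$; see [Pir].

**Theorem 4 (Saito).** *The Serre subcategories of $\mathcal E$, the faces of $\mathsf M(\mathcal E)$, and the prime ideals of $\mathsf M(\mathcal E)$ are in bijection. The first bijection preserves inclusion and the second reverses it. Their composite is a homeomorphism $\operatorname{Serre}(\mathcal E)\cong\operatorname{MSpec}\mathsf M(\mathcal E)$.*

*Proof.* By definition, Serre subcategories are the zero sets of additive functions with values in $\mathbb B$. Likewise, faces are the zero sets of homomorphisms $\chi\colon\mathsf M(\mathcal E)\to\mathbb B$, and prime ideals are their complements. Additive functions and homomorphisms are the same data. This gives the bijections and their effect on inclusion. Both $U_A$ and $D([A])$ correspond to the condition $\chi([A])=0$. ∎

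Write $\langle A\rangle$ for the smallest Serre subcategory containing $A$, and call such subcategories *principal*. For a coherent sheaf $G$,
$$\langle G\rangle=\{F:\operatorname{Supp}F\subseteq\operatorname{Supp}G\}.\tag{1}$$
Indeed, the right side is Serre and contains $G$, and it lies in $\langle G\rangle$ by Proposition 3(b).

The refined reconstruction theorem in [Sai, §5.3] asserts (i)⇔(ii)⇒(iv) below. The implication (iii)⇒(iv) is in [BKS].

**Theorem 5.** *For noetherian schemes $X$ and $Y$, the following are equivalent.*

* (i) *$\operatorname{MSpec}\mathsf M(\operatorname{coh}X)$ and $\operatorname{MSpec}\mathsf M(\operatorname{coh}Y)$ are homeomorphic.*
* (ii) *$\operatorname{Serre}(\operatorname{coh}X)$ and $\operatorname{Serre}(\operatorname{coh}Y)$ are homeomorphic.*
* (iii) *$\operatorname{Serre}(\operatorname{coh}X)$ and $\operatorname{Serre}(\operatorname{coh}Y)$ are isomorphic as posets.*
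* (iv) *$X$ and $Y$ are homeomorphic.*

*Proof.* (i)⇔(ii) follows from Theorem 4.

(ii)⇒(iii). We have $\mathcal S\subseteq\mathcal T$ exactly when every open neighbourhood of the point $\mathcal S$ contains the point $\mathcal T$.

(iii)⇒(iv). The supremum of a nonempty directed family of Serre subcategories is its union. Also, every $\mathcal S$ is the directed union of the $\langle A\rangle$ with $A\in\mathcal S$. So $\mathcal S$ is principal exactly when it is not the supremum of a nonempty directed family of strictly smaller Serre subcategories. An order isomorphism therefore matches the principal subcategories. By (1), it induces $\operatorname{Cl}(X)\cong\operatorname{Cl}(Y)$, and we conclude as in Theorem 1.

(iv)⇒(i). If $a\approx b$, every homomorphism to $\mathbb B$ takes the same value on $a$ and $b$. By Proposition 3, every homomorphism $\mathsf M(\operatorname{coh}X)\to\mathbb B$ thus factors uniquely through the support map onto $(\operatorname{Cl}(X),\cup)$. This identifies $\operatorname{MSpec}\mathsf M(\operatorname{coh}X)$ with $\operatorname{MSpec}(\operatorname{Cl}(X),\cup)$ and matches the basic open sets. The latter space depends only on the topology of $X$. ∎

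**Corollary 6 (Gabriel).** *The map $\mathcal S\mapsto\bigcup_{G\in\mathcal S}\operatorname{Supp}G$ is a bijection from $\operatorname{Serre}(\operatorname{coh}X)$ to the set of specialization-closed subsets of $X$.*

*Proof.* Let $W$ be the image of $\mathcal S$, and suppose $\operatorname{Supp}F\subseteq W$. Choose finitely many sheaves in $\mathcal S$ whose supports cover the generic points of $\operatorname{Supp}F$, and let $G$ be their direct sum. By (1), $F\in\langle G\rangle\subseteq\mathcal S$. Hence $\mathcal S=\{F:\operatorname{Supp}F\subseteq W\}$.

Conversely, for any specialization-closed $W$, this formula defines a Serre subcategory. Its image is $W$, because it contains $\mathcal O_{\overline{\{x\}}}$ for each $x\in W$. ∎

**Two questions from [Sai].** The final remark of [Sai] asks whether the order on $\operatorname{Serre}(\operatorname{coh}X)$ determines its topology. It does, for every exact category. The proof of (iii)⇒(iv) characterizes the principal subcategories by the order, and $U_A=\{\mathcal S:\mathcal S\supseteq\langle A\rangle\}$.

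The introduction of [Sai] asks whether homeomorphic noetherian schemes can have non-isomorphic Grothendieck monoids. They can. Any bijection between the closed points of $\mathbb A^1_{\mathbb C}$ and $\mathbb P^1_{\mathbb C}$ extends to a homeomorphism. However, the group completions of their monoids are $K_0(\operatorname{coh}\mathbb A^1_{\mathbb C})\cong\mathbb Z$ and $K_0(\operatorname{coh}\mathbb P^1_{\mathbb C})\cong\mathbb Z^2$.

## Appendix. Curves

Let $C$ be a smooth projective integral curve over an algebraically closed field $k$. Write $\operatorname{tor}C$ and $\operatorname{vect}C$ for the categories of coherent torsion sheaves and vector bundles. Let $k_x$ be the simple sheaf at a closed point $x$. For a torsion sheaf $T$, put $\operatorname{div}T=\sum_x\operatorname{length}(T_x)\,x$.

Saito's proof of the next theorem quotes Atiyah's theorem on trivial subbundles and the computation of $K_0(C)$. We follow his idea of using a common, sufficiently negative subbundle. We need it only for a sum of two line bundles, where it is elementary, so neither quoted result is required.

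**Theorem 7 (Saito).**

* (a) *The map $\operatorname{div}$ identifies $\mathsf M(\operatorname{tor}C)$ with the monoid of effective divisors.*
* (b) *The map $(\det,\operatorname{rk})$ identifies $\mathsf M(\operatorname{vect}C)$ with $(\operatorname{Pic}C\times\mathbb Z_{>0})\cup\{(\mathcal O,0)\}$.*
* (c) *Both monoids embed in $\mathsf M(\operatorname{coh}C)$, which is the disjoint union of $\mathsf M(\operatorname{tor}C)$ and $\mathsf M(\operatorname{vect}C)\setminus\{0\}$. Mixed sums are given by $D+(L,r)=(L(D),r)$ for $r>0$.*
* (d) *The only Serre subcategories of $\operatorname{vect}C$ are $0$ and $\operatorname{vect}C$.*

*Proof.* (a) Length is additive, and a composition series gives $[T]=\sum_x\operatorname{length}(T_x)[k_x]$. So $x\mapsto[k_x]$ defines an inverse to $\operatorname{div}$.

(b) Let $L,N$ be line bundles. Choose a line bundle $A$, for instance a high power of an ample one, such that $A$, $L\otimes A$, $N\otimes A$ and $L\otimes N\otimes A$ are globally generated.

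Take a nonzero section $s$ of $L\otimes A$. Since $k$ is infinite, some section $t$ of $N\otimes A$ vanishes at none of the finitely many zeros of $s$. The cokernel of $(s,t)\colon A^{-1}\to L\oplus N$ is then a line bundle, and taking determinants identifies it with $L\otimes N\otimes A$. The same argument applies to the pair $(\mathcal O,L\otimes N)$. Thus
$$[L]+[N]=[A^{-1}]+[L\otimes N\otimes A]=[\mathcal O]+[L\otimes N].$$

A bundle $V$ of rank $r>0$ has a filtration with line bundle factors, obtained by intersecting $V$ with a full flag in its generic fibre. The displayed identity therefore gives
$$[V]=(r-1)[\mathcal O]+[\det V].\tag{2}$$
So the homomorphism $(\det,\operatorname{rk})$ is injective. The bundles $\mathcal O^{r-1}\oplus L$ show that its image is as stated.

(c) Length at $x$, with values in $\mathbb N\cup\{\infty\}$, is additive on $\operatorname{coh}C$. By (a), $\mathsf M(\operatorname{tor}C)$ therefore embeds. Rank is also additive on $\operatorname{coh}C$. By (b), to embed $\mathsf M(\operatorname{vect}C)$ it suffices to extend $\det$ additively to $\operatorname{coh}C$.

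For $F$ with torsion subsheaf $T$, the quotient $V=F/T$ is a bundle. Put $\det F=(\det V)(\operatorname{div}T)$. Given an exact sequence $0\to F'\to F\to F''\to0$, use the corresponding primed notation, and set $W=\ker(V\to V'')$ and $R=\operatorname{coker}(T\to T'')$. The snake lemma gives exact sequences
$$0\to V'\to W\to R\to0,\qquad 0\to T'\to T\to T''\to R\to0 .$$
Smith normal form over the rings $\mathcal O_{C,x}$, applied to the first sequence, gives $\det W\cong(\det V')(\operatorname{div}R)$. The second gives $\operatorname{div}T+\operatorname{div}R=\operatorname{div}T'+\operatorname{div}T''$. Since $\det V\cong\det W\otimes\det V''$, we obtain $\det F\cong\det F'\otimes\det F''$, as required.

The sequence $0\to L\to L(x)\to k_x\to0$, together with (2), gives the formula for mixed sums. Since $[F]=[T]+[V]$, every class lies in one of the two stated pieces. Rank separates them.

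(d) By Theorem 4, it suffices to show that a nonzero face is the whole monoid. Such a face contains some $(L,r)$ with $r>0$. Given $(N,s)$, choose $n$ with $nr>s$. Then
$$n(L,r)=(N,s)+(L^{\otimes n}\otimes N^{-1},\,nr-s),$$
so the face contains $(N,s)$. ∎
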